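\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{Proof}{\par\noindent\textbf{Proof:}}{\qed\par\medskip}

\title{Euler's Identity and the Algebraic Functions on Persistence Bar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Persistent homology summarizes the shape of a data set by a {\em bar code}, a
finite unordered list of intervals. Most statistical methods require numbers as
input, so one would like a good supply of numerical functions of such a list.
Intervals of length zero carry no homological information, and the functions
should ignore them. Adcock, Carlsson and Carlsson (\cite{ACC}, Theorem 1)
determined the ring $\mathfrak{D}$ of polynomial functions with this property.
It is freely generated by the {\em power sums}
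\[
p_{a,b}=\sum_i (x_i+y_i)^a(y_i-x_i)^b,\qquad a\geq 0,\quad b\geq 1,
\]
where $[x_i,y_i]$ runs through the intervals. Our aim is to give a short proof
of this theorem directly from the definition of $\mathfrak{D}$.

The proof in \cite{ACC} takes algebraic independence from the theory of
multisymmetric functions (\cite{D}). To show that the power sums generate, it
constructs a basis of $\mathfrak{D}$ from orbit sums of monomials, and computes
the Hilbert series by solving a recursion. Skryzalin and Carlsson (\cite{SC})
use the same method for boxes in higher dimensions. The theorem can also be
deduced from results on symmetric tensors, once $\mathfrak{D}$ is identified
with the graded limit of the rings $(A^{\otimes n})^{S_n}$ for
$A=\mathbb{R}\oplus(y-x)\mathbb{R}[x,y]$. Hu and Milivojevi\'c (\cite{HM},
Corollary 2.9) compute such limits by an induction on symmetrized tensors and a
comparison of Poincar\'e series. The simplest earlier route we know is to expand
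products of power sums in the basis of orbit sums, check that the resulting
matrix is triangular with non-zero diagonal, and then pass to the limit in $n$.
This method goes back to Schl\"afli (see \cite{R}, (7.1)), and Domokos
(\cite{Do}, Proposition 1) carries it out for finite $n$ and any commutative
algebra $A$.

We will avoid orbit sums altogether, and look only at what happens when one
interval is added to a bar code. If a function is expanded in the coordinates of
the new interval, the coefficients are functions of the same kind and of lower
degree. Euler's identity for homogeneous polynomials recovers the function from
these coefficients, and generation follows by induction. Independence holds
because the values of the power sums are closed under addition.

These devices are classical in other settings. The coefficients just mentioned
are given by the Hammond operators of symmetric function theory (\cite{Mac}).
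Our use of Euler's identity is modeled on Newton's identities. It is also a
concrete form of the Dynkin operator argument (see \cite{PR}), which shows that
a connected graded cocommutative Hopf algebra in characteristic zero is
generated by its primitive elements. That linearly independent additive
functions are algebraically independent is well known in the theory of
functional equations (see, for example, \cite{GKV}). Our contribution is to
apply these ideas directly to functions on bar codes, where each takes a few
lines. The proof uses no result from the works cited.

\section{Functions on bar codes}

We describe an interval $[x,y]$ by the point $z=(\xi,\eta)=(x+y,\,y-x)$, so that
$\eta$ is its length. The definition in \cite{ACC} is as follows. Let $D_n$
consist of the real polynomials in $\xi_1,\eta_1,\ldots,\xi_n,\eta_n$ which, for
each $i$, become independent of $\xi_i$ when $\eta_i=0$. The symmetric group
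$S_n$ permutes the points $z_i=(\xi_i,\eta_i)$, and setting $z_{n+1}=(0,0)$ maps
$D_{n+1}^{S_{n+1}}$ to $D_n^{S_n}$. The ring
$\mathfrak{D}=\bigoplus_{d\geq 0}\mathfrak{D}^d$ is the inverse limit of these
graded rings, formed degree by degree.

\medskip
\noindent{\bf Remark:} The graded limit is the one used in \cite{ACC}, as is
made explicit in \cite{SC}. The ungraded limit contains $\prod_i(1+\eta_i)$,
which has unbounded degree and so is not a polynomial in the power sums.
\medskip

An element of $\mathfrak{D}^d$ is thus a sequence of symmetric polynomials
$f_n$, homogeneous of degree $d$, with
$f_{n+1}(z_1,\ldots,z_n,(\xi,0))=f_n(z_1,\ldots,z_n)$ for all $n\geq 0$, where
we set $f_0=f_1(0,0)$. We will write this sequence as a single function $F(X)$
of a finite multiset $X$ of points of $\mathbb{R}^2$. Let $\sqcup$ denote union
with multiplicities, and write $z$ for $\{z\}$. Then $\mathfrak{D}^d$ consists
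of exactly those functions $F$ for which
\begin{itemize}
\item[(A)] for each $n$, $F(\{z_1,\ldots,z_n\})$ is a homogeneous polynomial of
degree $d$, possibly zero, in the coordinates of $z_1,\ldots,z_n$;
\item[(B)] $F(X\sqcup(\xi,0))=F(X)$ for all $X$ and $\xi$.
\end{itemize}
In particular $\mathfrak{D}^0$ consists of the constants, and
$p_{a,b}=\sum_i\xi_i^a\eta_i^b$ lies in $\mathfrak{D}^{a+b}$ when $b\geq 1$.

\section{The structure of the ring $\mathfrak{D}$}

Put $\Delta=\{p_{a,b}: a\geq 0,\ b\geq 1\}$. We regard a finite list $p$ of $N$
distinct elements of $\Delta$ as a function with values in $\mathbb{R}^N$. On a
single point $z$, the entries of $p(z)$ are distinct monomials $\xi^a\eta^b$,
and in general
\begin{equation}\label{add}
p(X\sqcup Y)=p(X)+p(Y).
\end{equation}

\begin{prop}\label{indep}
The elements of $\Delta$ are algebraically independent.
\end{prop}
\begin{Proof}
Suppose that $Q(p)=0$ for such a list $p$ and a polynomial $Q$. Distinct
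monomials are linearly independent functions, so the vectors $p(z)$ span
$\mathbb{R}^N$. Choose a basis $v_1,\ldots,v_N$ among them. By (\ref{add}),
$m_1v_1+\cdots+m_Nv_N$ is a value of $p$ for all non-negative integers $m_j$.
Hence $Q(m_1v_1+\cdots+m_Nv_N)$ is a polynomial in the $m_j$ which vanishes on
$\mathbb{N}^N$. It therefore vanishes identically, and $Q=0$.
\end{Proof}

\begin{thm}[\cite{ACC}]\label{main}
The algebra $\mathfrak{D}$ is the polynomial algebra over $\mathbb{R}$ on the
set $\Delta$.
\end{thm}
\begin{Proof}
By Proposition \ref{indep}, it remains to show that every $F\in\mathfrak{D}^d$
lies in $\mathbb{R}[\Delta]$. This is clear for $d=0$, so we let $d\geq 1$ and
use induction. Expand $F(X\sqcup z)$ in the coordinates of $z=(\xi,\eta)$. By
(B), the terms not involving $\eta$ add up to $F(X)$, so
\begin{equation}\label{expand}
F(X\sqcup z)=F(X)+\sum_{b\geq 1,\ a+b\leq d}\xi^a\eta^b\,F_{a,b}(X).
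\end{equation}
The coefficient $F_{a,b}$ satisfies (A) with degree $d-a-b<d$. It satisfies (B),
since adding a point $(\xi',0)$ to $X$ changes neither $F(X\sqcup z)$ nor
$F(X)$. By induction, $F_{a,b}=Q_{a,b}(p)$ for some polynomials $Q_{a,b}$ and a
finite list $p$ from $\Delta$.

Now let $X=\{z_1,\ldots,z_n\}$. To differentiate $F(X)$ in the coordinates of
$z_i$, apply (\ref{expand}) to $(X\setminus z_i)\sqcup z_i$, and note that
$p(X\setminus z_i)=p(X)-p(z_i)$. Euler's identity becomes
\begin{equation}\label{euler}
\begin{aligned}
d\cdot F(X)
&=\sum_i\Big(\xi_i\frac{\partial}{\partial\xi_i}
   +\eta_i\frac{\partial}{\partial\eta_i}\Big)F(X)\\
&=\sum_i\ \sum_{b\geq 1,\ a+b\leq d}(a+b)\,\xi_i^a\eta_i^b\;
   Q_{a,b}\big(p(X)-p(z_i)\big).
\end{aligned}
\end{equation}
The entries of $p(z_i)$ are monomials in $\xi_i,\eta_i$. When multiplied out,
the inner sum is therefore a finite sum of terms
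$\xi_i^r\eta_i^s\,G_{r,s}(p(X))$ with $s\geq 1$, where the polynomials $G_{r,s}$
do not depend on $i$, $n$ or $X$. Summing over $i$ gives
\[
F=\frac{1}{d}\sum_{r\geq 0,\ s\geq 1}p_{r,s}\,G_{r,s}(p),
\]
which lies in $\mathbb{R}[\Delta]$.
\end{Proof}

\section{Examples}

\subsection{A Sample Computation}

The proof is also a procedure for writing a function in terms of the generators.
Consider the function of degree four
\[
F=\sum_{i<j}\eta_i\eta_j(\xi_i-\xi_j)^2,
\]
which measures the spread of the midpoints of the intervals, weighted by length.
Here (\ref{expand}) reads
\[
F(X\sqcup z)=F(X)+\xi^2\eta\,p_{0,1}(X)-2\xi\eta\,p_{1,1}(X)+\eta\,p_{2,1}(X),
\]
and (\ref{euler}) gives
\[
4F=\sum_i\Big[3\xi_i^2\eta_i(p_{0,1}-\eta_i)-4\xi_i\eta_i(p_{1,1}-\xi_i\eta_i)
+\eta_i(p_{2,1}-\xi_i^2\eta_i)\Big].
\]
The terms $\xi_i^2\eta_i^2$ cancel, and we obtain $F=p_{0,1}p_{2,1}-p_{1,1}^2$.

\subsection{Boxes and Multisymmetric Functions}

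Replace $\mathbb{R}^2$ by $\mathbb{R}^m$, and replace the line $\eta=0$ in (B)
by any non-empty union $Z$ of coordinate subspaces. Let $M$ be the set of
monomials which vanish on $Z$. These monomials have positive degree, they span
the polynomials vanishing on $Z$, and every monomial multiple of one of them is
again in $M$. We used no other property of the monomials $\xi^a\eta^b$ with
$b\geq 1$. The same proof therefore shows that the resulting ring is freely
generated by the sums $\sum_i\mu(z_i)$ with $\mu\in M$. For $Z=\{0\}$ this is
the structure theorem for multisymmetric functions which \cite{ACC} quotes from
\cite{D}. If $\mathbb{R}^{2r}$ parametrizes products of $r$ intervals, and $Z$
is the set where some side has length zero, it is the theorem on boxes in
\cite{SC}.

\subsection{Discussion}

The argument rests on two facts about polynomials: Euler's identity, and the
fact that only the zero polynomial vanishes on $\mathbb{N}^N$. Unlike the proofs
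in \cite{ACC}, \cite{SC} and \cite{HM}, it involves no dimension count. It also
removes each of the steps in the triangularity proof, namely the description of
$D_n$ by monomials, the basis of orbit sums, the leading term of a product of
arbitrarily many power sums, and the passage from finite $n$ to the limit. Those
steps do yield additional information, a basis of each ring $D_n^{S_n}$, but
Theorem \ref{main} does not require it.

\end{document}
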